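\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{convention}{Convention}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Po}{Po}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\par\noindent\ignorespaces}

\title{\textbf{Minimising the Number of Non-Isomorphic Spanning Trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a connected graph $G$, let $\st(G)$ be the number of isomorphism classes of spanning trees of $G$.

We show that, for every $\varepsilon>0$, every $d\geq d_0(\varepsilon)$ and every $n\geq(2+\varepsilon)d$, the graph $K_{d,n-d}$ is the unique minimiser of $\st(G)$ among connected graphs with $n$ vertices and minimum degree at least $d$. The constant $2$ is best possible. Earlier results on this problem, due to Bitonti, Michel and Scott and to Yan and Zhang, fix $d$ and take $n$ sufficiently large.
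\end{abstract}

\section{Introduction}
Let $G$ be a simple connected graph. We write $\st(G)$ for the number of isomorphism classes of spanning trees of $G$. A classical theorem of Otter \cite{O48} gives $\st(K_n)=(2.955\ldots+o(1))^n$.

Which conditions on $G$ force $\st(G)$ to be large? Zelinka \cite{Z78} proved a conjecture of Hartnell that $k\geq2$ disjoint cycles force $\st(G)\geq k+1$. Lee \cite{L26} showed that $\st(G)$ is exponential for almost regular graphs of large degree (see also Beke \cite{B26}), and raised the problem for graphs of minimum degree at least $d$. Here the answer is very different, since $\st(K_{d,n-d})$ has order $n^{d-1}$ for fixed $d$. Bitonti, Michel and Scott \cite{BMS26} proved that $\st(G)\geq n^{\Omega(d)}$ when $d$ is large and $n$ is large in terms of $d$. Yan and Zhang \cite{YZ26} then confirmed a conjecture from \cite{BMS26} by proving a sharp lower bound for each fixed $d\geq3$ and sufficiently large $n$.

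These results leave open the problem of finding the minimum when $d$ grows with $n$. We solve it exactly, from large constant $d$ up to $(\frac12-o(1))n$. Over this range the minimum changes from polynomial to exponential in $n$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a constant $d_0(\varepsilon)$ with the following property. Let $d\geq d_0(\varepsilon)$ and $n\geq(2+\varepsilon)d$, and let $G$ be a connected graph with $n$ vertices and minimum degree at least $d$. Then $\st(G)\geq\st(K_{d,n-d})$, with equality if and only if $G=K_{d,n-d}$.
\end{theorem}
\noindent
The condition $n\geq2d$ is needed for $K_{d,n-d}$ to have minimum degree $d$, and we will see in Section \ref{sec:conclusion} that the statement still fails at $n=2d+2$. Counting the caterpillars in $K_{d,n-d}$, as in (\ref{eq:crude}) below, gives an explicit bound.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, $\st(G)\geq\frac12\binom{n-d}{d-1}$.
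\end{corollary}

Our strategy comes from the work of Guggiari and Scott \cite{GS19} on $H$-colourings. They observed that each member of a family of disjoint cycles changes their count by a constant factor. An extremal graph therefore has few disjoint cycles, so its edges are concentrated on a small set of vertices, and it can then be compared directly with $K_{d,n-d}$. We replace cycles by paths and small trees that carry movable leaves. (Moving leaves is also the basic operation in \cite{BMS26}.) In Section \ref{sec:stability}, we use this to find the approximate structure of an extremal graph.

\begin{theorem}\label{thm:stability}
For all $\varepsilon,\eta>0$ there is a constant $d_1(\varepsilon,\eta)$ with the following property. Let $d\geq d_1(\varepsilon,\eta)$ and $n\geq(2+\varepsilon)d$, and let $G$ be a connected graph with $n$ vertices and minimum degree at least $d$. If $\st(G)\leq\st(K_{d,n-d})$, then there is a set $H_0$ of between $(1-\eta)d$ and $(1+\eta)d$ vertices with at least $(1-\eta)d(n-d)$ edges leaving it.
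\end{theorem}
\noindent
In Section \ref{sec:exact}, we deduce Theorem \ref{thm:main} by showing that every remaining difference from $K_{d,n-d}$ creates more trees than it destroys. We do not use the results of \cite{BMS26} or \cite{YZ26}.

\begin{convention}
Both theorems are proved by considering a sequence of counterexamples with $d\to\infty$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. We write $V=V(G)$ and $\lambda=n/d$. We may assume that either $\lambda$ tends to a finite limit greater than $2$ (the \textit{dense case}) or $\lambda\to\infty$ (the \textit{sparse case}).
\end{convention}

\section{Proof of Theorem \ref{thm:stability}}\label{sec:stability}
We begin with the spanning trees of complete bipartite graphs.

\begin{definition}
A \textit{coloured tree} is a tree properly coloured black and white, taken up to colour-preserving isomorphism. Let $t(a,b)$ be the number of coloured trees with $a$ black and $b$ white vertices. The \textit{skeleton} of a coloured tree is obtained by deleting its white leaves. The \textit{load} of a black vertex is the number of white leaves adjacent to it.
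\end{definition}
\noindent
If $a<b$, then $\st(K_{a,b})=t(a,b)$. A coloured tree is determined by its skeleton and its loads. The skeleton has fewer than $2a$ vertices, and there are at most $4^m$ rooted trees with at most $m$ vertices. Using a path as the skeleton for the lower bound, we get
\begin{equation}\label{eq:crude}
\frac12\binom b{a-1}\leq t(a,b)\leq16^a\binom{a+b-1}{a-1}\qquad(2\leq a\leq b).
\end{equation}
In particular, $t(d,n-d)\leq(50\lambda)^d$. The dense case needs finer estimates.

\begin{lemma}\label{lem:dense}
There is a strictly increasing function $\varphi$ on $(0,\frac12)$ such that, if $N=a+b\to\infty$ and $a/N\to\gamma\in(0,\frac12)$, then
\begin{enumerate}
\item[(i)] $\log t(a,b)=(\varphi(\gamma)+o(1))N$;
\item[(ii)] $t(a+1,b-1)\geq(1+\Omega(1))\,t(a,b)$;
\item[(iii)] $t(a+i,b+j)\leq O(N^3)e^{O(i+j)}t(a,b)$ for all $i,j\geq0$.
\end{enumerate}
The implied constants depend only on $\gamma$.
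\end{lemma}

\begin{proof}
Let $A(x,y)$ and $B(x,y)$ be the generating functions of coloured trees with a black root and a white root respectively, where $x$ marks black vertices and $y$ marks white ones. P\'olya's multiset construction gives $A=\Phi e^B$ and $B=\Psi e^A$, where
\[
\Phi=x\exp\sum_{k\geq2}\frac{B(x^k,y^k)}k,\qquad\Psi=y\exp\sum_{k\geq2}\frac{A(x^k,y^k)}k.
\]
A coloured tree has one more orbit of vertices than of edges, so, as in \cite{O48}, the unrooted generating function is $A+B-AB$. The exponential generating functions of labelled coloured trees satisfy the same three equations in the variables $\Phi,\Psi$. Since $K_{i,j}$ has $i^{j-1}j^{i-1}$ labelled spanning trees,
\begin{equation}\label{eq:gf}
\sum_{a,b}t(a,b)x^ay^b=\Phi+\Psi+\sum_{i,j\geq1}\frac{i^{j-1}j^{i-1}}{i!\,j!}\Phi^i\Psi^j.
\end{equation}

For $\sigma\in(0,1]$, let $\rho=\rho(\sigma)$ be the common radius of convergence of $A(\sigma z,z)$ and $B(\sigma z,z)$. It is continuous, because $\rho$ is non-increasing and $\sigma\rho$ is non-decreasing. For $z<\rho$, the generating function of doubly rooted trees converges and dominates $\sum_{k\geq1}(AB)^k$, so $AB<1$. Hence $A$ and $B$ are finite at the point $(x,y)=(\sigma\rho,\rho)$, which we now fix. Considering stars shows that $x\leq y<1$, and it follows that $\Phi$ and $\Psi$ converge in a neighbourhood of $(x,y)$. The equations for $A$ and $B$ have Jacobian $1-AB$. By the implicit function theorem and Pringsheim's theorem, $AB=1$ at $(x,y)$. Writing $\mu=A(x,y)$, we have $\Phi=\mu e^{-1/\mu}$ and $\Psi=e^{-\mu}/\mu$. In particular, $\mu$ is continuous in $\sigma$.

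Let $\xi$ and $\xi'$ be random vectors in $\mathbb Z^2$ whose probabilities are proportional to the terms of $\Phi(x,y)$ and $\Psi(x,y)$ respectively. They have exponential tails. The support of $\xi$ contains $(1,0)$, $(1,2)$, $(1,3)$, $(3,2)$ and $(4,3)$, so its differences generate $\mathbb Z^2$; the same holds for $\xi'$. Let $W_{ij}$ be a sum of $i$ copies of $\xi$ and $j$ copies of $\xi'$, all independent. Then (\ref{eq:gf}) gives
\[
t(a,b)x^ay^b=e^{-\Omega(N)}+\sum_{i,j\geq1}\frac{\PP(\Po(\mu j)=i)\,\PP(\Po(i/\mu)=j)\,\PP(W_{ij}=(a,b))}{ij}.
\]
Put $v(\sigma)=\mu\mathbb E\xi+\mathbb E\xi'$ and suppose that $(a,b)=j_0v(\sigma)+O(1)$. We apply the lattice local limit theorem (see \cite{LL10}): the point probabilities of $W_{ij}$ are within $o(1/(i+j))$ of the Gaussian density with the same mean and covariance. The usual Fourier proof is uniform for $\sigma$ in a compact subset of $(0,1]$.

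Let $r$ be the distance from $(i,j)$ to $(\mu j_0,j_0)$. If $r=O(\sqrt N)$, the term indexed by $(i,j)$ is $\Theta(N^{-4})$, and it changes by a factor $1+o(1)$ when $(a,b)$ changes by $O(1)$. Every term is $O(N^{-4}e^{-\Omega(r^2/N)})$. Indeed, only $i+j\leq N$ contributes, and at least one of the three events is a deviation of $\Omega(r)$ from the mean. We split that sum in two, and apply Chernoff's bound to a half that deviates and the local bound to the other half. Therefore
\begin{equation}\label{eq:local}
t(a,b)x^ay^b=\Theta(N^{-3}),\qquad\frac{t(a+1,b-1)}{t(a,b)}=\frac{1+o(1)}\sigma.
\end{equation}

Let $g(\sigma)$ be the first coordinate of $v(\sigma)$ divided by the sum of its coordinates. Then $g$ is continuous and $g(1)=\frac12$. As $t(a,b)\leq4^N$, (\ref{eq:local}) gives $4\sigma^{g(\sigma)}\geq1$, so $g(\sigma)\to0$ as $\sigma\to0$. Thus, for $a/N$ in a compact subset of $(0,\frac12)$, we can solve $g(\sigma)=a/N$ with $\sigma$ in a compact subset of $(0,1)$. This proves (ii), uniformly on compact sets. For every $\sigma$ and all $a',b'\geq1$, we have $t(a',b')x^{a'}y^{b'}\leq\mu$. Together with (\ref{eq:local}), this proves (iii), and it proves (i) for the concave function $\varphi(\gamma)=\inf_\sigma\{-\gamma\log x-(1-\gamma)\log y\}$. By (i) and (ii), $\varphi$ is strictly increasing.
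\end{proof}
\noindent
In the dense case we also use the degree form of Szemer\'edi's regularity lemma.

\begin{theorem}[\cite{KS96}]\label{thm:regularity}
For every $\zeta>0$ there is $r_0$ such that the following holds for every $\beta\in[0,1]$ and every graph $G$ on $n\geq r_0$ vertices. There are $r\leq r_0$ disjoint clusters of equal size, covering all but at most $\zeta n$ vertices, and a spanning subgraph $G'$ in which every degree is reduced by at most $(\beta+\zeta)n$, every cluster is independent, and every pair of clusters is $\zeta$-regular with density $0$ or at least $\beta$.
\end{theorem}
\noindent
The next two lemmas convert disjoint local changes into non-isomorphic trees. The first is a standard sumset estimate.

\begin{lemma}\label{lem:sumset}
If finite sets $A_1,\dots,A_m$ in a real vector space each have affine dimension at least $r$, then $|A_1+\dots+A_m|\geq\binom{m+r}r$.
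\end{lemma}

\begin{proof}
This is clear if $m=0$ or $r=0$. Otherwise, we may assume that $0,v\in A_m$ with $v\neq0$. Let $A=A_1+\dots+A_{m-1}$ and let $\pi$ be the projection along $v$. The set $A+\{0,v\}$ has a new point on every line parallel to $v$ that meets $A$. By induction, its size is at least $|A|+|\pi(A)|\geq\binom{m-1+r}r+\binom{m-1+r-1}{r-1}$. To obtain the stated bound, we use all of $A_m$: it contains points $0,v$ with the same projection, and every point of $\pi(A+A_m)\setminus\pi(A)$ gives a further new point. Hence
\[
|A+A_m|\geq|A|+|\pi(A+A_m)|\geq\binom{m-1+r}r+\binom{m+r-1}{r-1}=\binom{m+r}r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:address}
Let $L\subseteq V$, let $B$ be a spanning tree of $G-L$ and let $\emptyset\neq S\subseteq V(B)$. Define the address of a vertex of $B$ to be its vector of distances in $B$ to the vertices of $S$. Suppose that each $v\in L$ has neighbours $p(v),q(v)\in V(B)$, and that no $p(v)$ has the same address as any $q(v')$. If $k_z$ is the number of $v$ for which $q(v)$ has address $z$, then $\st(G)\geq n^{-|S|}\prod_z(k_z+1)$.
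\end{lemma}

\begin{proof}
Attach each $v\in L$ to $p(v)$ or $q(v)$. For each $z$ with $k_z>0$, the number of vertices with address $z+(1,\dots,1)$ in the resulting tree can be given any of $k_z+1$ values, independently for different $z$. These numbers are determined by the isomorphism class of the tree and the positions of $S$ in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
We deal first with the dense case. Let $\gamma=\lim d/n$. Fix $\gamma'\in(\gamma,\frac12)$ close to $\gamma$, then $\beta$ small in terms of $\gamma$ and $\gamma'$, and then $\zeta$ small in terms of $\beta$. Apply Theorem \ref{thm:regularity}, obtaining $r$ clusters of size $\ell$. Call two clusters adjacent if they have positive density in $G'$. Every vertex has at least $(\gamma-2\beta)n$ $G'$-neighbours in the clusters.

Suppose that there are weights $w(U,U')\geq0$ on the ordered pairs of adjacent clusters such that $\sum_{U'}\big(\gamma'w(U,U')+(1-\gamma')w(U',U)\big)=1$ for each $U$. Let $m=\lfloor\kappa n\rfloor$, where $\kappa>0$ is small in terms of $\zeta$ and $r_0$. For each ordered pair, prescribe $\lfloor(1-2\zeta)w(U,U')\ell/m\rfloor$ coloured trees with $m$ vertices, of which $\lfloor\gamma'm\rfloor$ are black. We can embed all these trees disjointly, with black vertices in $U$ and white vertices in $U'$. Indeed, at least $\zeta\ell$ vertices of each cluster always remain unused, so the unused part of the pair has a subgraph of minimum degree at least $m$.

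These $O(1)$ trees cover at least $(1-4\zeta)n$ vertices. Extend them to a spanning tree. We can recover them by specifying the uncovered vertices and $O(1)$ further edges and vertices. By Lemma \ref{lem:dense}(i),
\[
\st(G)\geq e^{((1-4\zeta)\varphi(\gamma')-o(1))n}\Big/\sum_{i\leq4\zeta n}\binom ni>t(d,n-d),
\]
a contradiction.

So no such weights exist. By Farkas' lemma, there is a real function $f$ on the clusters with negative sum such that $\gamma'f(U)+(1-\gamma')f(U')\geq0$ for every ordered adjacent pair. For $z>0$, the set $I_z=\{f<-z\}$ is independent, and $f>z(1-\gamma')/\gamma'$ on its neighbourhood. Integrating over $z$, we find an independent set $I$ with $(1-\gamma')|N(I)|<\gamma'|I|$. Hence $(\gamma-2\beta)r\leq|N(I)|\leq\gamma'r$ and $|I|\geq(\gamma-2\beta)(1-\gamma')r/\gamma'$. At least $|I|\ell(\gamma-2\beta)n$ edges leave the union of the clusters in $N(I)$, so this union is the required set $H_0$.

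\medskip
We turn to the sparse case, where we only use the bound $\st(G)\leq(50\lambda)^d$. From each vertex, draw arcs to $d$ of its neighbours. Select each vertex with probability $(\log d)/d$, and add the vertices with no selected neighbour. Taking expectations, we find a dominating set $D_0$ of size $o(n)$ at which $o(dn)$ arcs end. By repeatedly joining two components with at most two new vertices, we extend $D_0$ to a set $D$ of size $o(n)$ with $G[D]$ connected. Note that $G-L$ is connected whenever $L\cap D=\emptyset$. For each $v\notin D$, fix a neighbour $p(v)\in D_0$.

Delete the arcs that start in $D$ or end in $D_0$. The \textit{weight} of a vertex is its remaining in-degree divided by $d$. Each weight is at most $\lambda$, and the total weight is $n-o(n)$.

\step{Claim 1: Let $L\subseteq V\setminus D$ and $U\subseteq V\setminus(L\cup D_0)$, and let $d\leq m=o(n)$. Suppose that the vertices of $U$ can be assigned disjoint sets of $k$ neighbours in $L$. Suppose also that, for every $U'\subseteq U$ with $|U'|<m$, there are $\Omega(dn)$ arcs from $V\setminus L$ to $U\setminus U'$. Then $\st(G)\geq(k+1)^mn^{-O(m/d)}$.}
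We greedily choose disjoint paths in $G-L$, each with an even number $\Theta(d)$ of vertices and with every edge meeting $U$. While they contain fewer than $m$ vertices of $U$, they have fewer than $2m$ vertices. So $\Omega(dn)$ arcs from $V\setminus L$ to $U$ avoid them. These arcs contain a subgraph of minimum degree $\Omega(d)$, and hence another path.

We end with $O(m/d)$ paths containing at least $m$ vertices of $U$. Let $L'$ consist of the neighbours assigned to these vertices, and let $q(v)$ be the vertex to which $v\in L'$ is assigned. Extend the paths to a spanning tree of $G-L'$, and let $S$ be their set of ends. A vertex on one of the paths shares its address with no other vertex, so Lemma \ref{lem:address} proves the claim.

\step{Claim 2: For each fixed $\alpha\in(0,1)$, the vertices of weight at most $\lambda^{1-\alpha}$ have total weight $o(n)$.}
Call these vertices \textit{light}, and suppose that their total weight is at least $2\delta n$ for a constant $\delta>0$.

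First assume that $d\geq n^{\Omega(1)}$. Put each $v\notin D$ in $L$ with probability $\frac12$, and assign it to a random one of its $d$ original out-neighbours. Let $U$ be the set of light vertices outside $L\cup D_0$ that are assigned a vertex of $L$. At least $\delta dn$ arcs end at light vertices of weight at least $\delta$, and each goes from $V\setminus L$ to $U$ with probability at least $\frac14(1-e^{-\delta/3})$. Fix an outcome with $\Omega(dn)$ such arcs. Let $m=\lceil4d\log_2\lambda\rceil$. Any $m$ light vertices have weight $o(n)$, so Claim 1 gives $\st(G)\geq2^{m-o(m)}>(50\lambda)^d$, a contradiction.

Now assume that $d=n^{o(1)}$. Marking vertices may then be too expensive, so we use an additive invariant. Let $T_0$ be a rooted spanning tree of $G[D]$ with each $v\notin D$ attached to $p(v)$. Put
\[
k=\lceil d^{2/3}\rceil,\qquad M=\lfloor n^{\alpha/8}\rfloor,\qquad N=n^{1-\alpha/4}.
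\]
Call a vertex \textit{large} if it has more than $N$ grandchildren in $T_0$. A \textit{gadget} consists of distinct vertices as follows: a vertex $u$; four light out-neighbours $w_0,\dots,w_3$ of $u$, each with at most $n^{1-\alpha/2}$ children in $T_0$; and $k$ in-neighbours of each $w_i$, which we call its \textit{spares}.

There are $M$ disjoint gadgets such that spares from different gadgets share a grandparent in $T_0$ only if it is large. Indeed, fewer than $M$ gadgets rule out $O(kMN)=o(n)$ tails of arcs, and the $O(kM+n^{\alpha/2})$ light vertices ruled out as heads have weight $o(n)$. So $\Omega(dn)$ arcs remain. Viewed as a bipartite graph between tails and heads, they contain a subgraph of minimum degree $\Omega(d)$, in which we find another gadget greedily.

Fix a breadth-first order of $T_0$, and name the vertices of each gadget so that $w_0$ precedes $w_1,w_2,w_3$. In every gadget, change the parent of $u$ to $w_0$ and the parents of $w_1,w_2,w_3$ to $u$. Each $u$ was a leaf of $T_0$, and every other non-root vertex has an earlier parent or an earlier grandparent $w_0$. So the result is a spanning tree $T_1$. A \textit{state} of a gadget is a triple $(j_1,j_2,j_3)\in\{0,\dots,k\}^3$. It is realised by moving the first $j_i$ spares $v$ of $w_i$ from $p(v)$ to $w_i$.

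In a rooted tree $T$, let the \textit{type} of a vertex be the multiset of the numbers of children of its children, with zeros omitted. Let $f(T)$ be the vector that counts the vertices of each type with sum at most $N/2$. The state of a gadget affects only the types of $u$ and of at most $3k$ grandparents of spares. Since $M(n^{1-\alpha/2}+k)=o(N)$, large vertices never contribute to $f$, while each $u$ always does. Consequently $f(T)-f(T_1)$ is a sum of $M$ vectors, each determined by the state of one gadget.

Each such vector has at most $6k+2$ non-zero entries, and it is zero for the state $(0,0,0)$. As the state varies, $u$ takes at least $k^3/6$ types. All but at most $3k+1$ of these are not types of affected vertices in $T_1$, and so give non-zero entries. The vectors of one gadget therefore have affine dimension at least $r=\lfloor k^2/40\rfloor$. By Lemma \ref{lem:sumset}, $n\st(G)\geq(M/r)^r=n^{\Omega(d^{4/3})}$, which is again a contradiction.

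\step{Claim 3: For each fixed $\alpha\in(0,1)$, there is a set of at most $(1+\alpha)d$ vertices whose complement has weight at most $\alpha n$.}
Suppose not. Put each $v\notin D$ in $L$ with probability $\alpha/10$, and assign it to a random one of its $d$ original out-neighbours. Let $U$ be the set of vertices outside $L\cup D_0$ that are assigned at least $\lambda^{1-\alpha/2}$ vertices of $L$. By Claim 2, all but $o(dn)$ arcs end at a vertex of weight more than $\lambda^{1-\alpha/3}$. Each of these goes from $V\setminus L$ to $U$ with probability at least $1-\alpha/5-o(1)$. So, in some outcome, all but $\alpha dn/2$ arcs do so. Claim 1 now gives
\[
\st(G)\geq\lambda^{(1-\alpha/2)(1+\alpha)d}n^{-O(1)}>(50\lambda)^d,
\]
which proves the claim.

\medskip
The set $H_0$ given by Claim 3 has weight at least $(1-2\alpha)n$. Hence $|H_0|\geq(1-2\alpha)d$, and at least $(1-2\alpha)dn-d|H_0|$ edges leave $H_0$. Taking $\alpha$ small completes the proof.
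\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:exact}
We first describe the trees that we will embed. Set $s=1$ in the dense case and $s=\lceil5\lambda\rceil$ in the sparse case.

\begin{definition}
A black vertex of a coloured tree is \textit{$K$-tame} if every skeleton vertex within distance $2$ of it has degree at most $K$ in the skeleton. A \textit{black orbit} is an orbit of black vertices under the automorphism group of the coloured tree.
\end{definition}
\noindent
In the next two lemmas, $a=(1+o(1))d$ and $b=(1+o(1))(n-d)$, with $a+b\leq n$. As these sequences are arbitrary, the estimates are uniform over any such range. `Almost all' refers to the trees counted by $t(a,b)$.

\begin{lemma}\label{lem:typical}
There are constants $c\in(0,\frac12]$ and $K\geq2$, independent of the choice of $a$ and $b$, such that almost all trees have
\begin{enumerate}
\item[(i)] at least $cd$ black vertices of load at least $c\lambda$, and
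\item[(ii)] at least $cd$ $K$-tame black vertices of degree at most $s$.
\end{enumerate}
In the sparse case, for each fixed $\gamma\in(0,1)$ there is also $c_\gamma>0$ such that almost all trees have
\begin{enumerate}
\item[(iii)] at least $0.9d$ black orbits and at least $0.7d$ $K$-tame black vertices, and
\item[(iv)] at most $\gamma d$ black vertices of load less than $c_\gamma\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with orbits. Root a coloured tree at a central vertex, which every automorphism fixes. If there are at most $m=\lfloor\gamma d\rfloor$ black orbits, then the orbits of skeleton vertices form a rooted tree with at most $2m$ vertices. The coloured tree is determined by this quotient, the sizes of the orbits and the load in each black orbit. So the number of such trees is at most
\[
2\cdot16^m\binom{2a+2m}{2m}\binom{n+m}m\leq\lambda^{\gamma d}e^{O(\gamma\log(2/\gamma)d)}.
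\]
By (\ref{eq:crude}), $t(a,b)\geq\frac12(b/a)^{a-1}$. Hence almost all trees have at least $0.9d$ black orbits in the sparse case, and at least $c_0d$ in the dense case for some constant $c_0>0$.

In the dense case we use pattern insertion, an idea of Kesten \cite{K63}. A \textit{tail} is a pendant subtree consisting of a path $w_1b_1w_2b_2$, attached by its white end $w_1$, and one further leaf at $b_1$. Distinct tails are disjoint, $b_1$ has load $1$, and $b_2$ is a $2$-tame leaf. So it is enough to find $cd$ tails, where $c\leq1/\lambda$.

Let $k=\lceil cd\rceil$. Suppose that $E$ trees have at least $c_0d$ black orbits but fewer than $k$ tails. In each, choose $k$ black orbits and attach a tail to one vertex of each. The new tree has at most $2k$ tails, and specifying the new ones recovers our choices. By Lemma \ref{lem:dense}(iii),
\[
E\,(c_0d/k)^k\leq4^kt(a+2k,b+3k)\leq O(n^3)e^{O(k)}t(a,b).
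\]
If $c$ is small enough, then $E=o(t(a,b))$, as required.

In the sparse case, $t(a,b)\geq e^{-O(d)}\lambda^{a-1}$. Put $m=\lceil\gamma d\rceil$. One load is determined by the skeleton and the other loads, so the number of trees violating (iv) is at most
\[
16^a2^a(c_\gamma\lambda+1)^m\binom{n+a}{a-m-1}\leq e^{O(d)}(2c_\gamma)^m\lambda^{a-1}.
\]
This proves (iv) for small $c_\gamma$, and (i) follows.

Next we show that, for every $\gamma>0$, there is $\Delta$ such that almost all skeletons have at most $\gamma a$ edges meeting the set $W$ of vertices of degree more than $\Delta$. Consider a skeleton for which this fails, and root it. We have $|W|\leq4a/\Delta$. There are at least $\gamma a-|W|$ branches rooted at children of vertices of $W$, and at most $|W|$ of them meet $W$. The others are pairwise disjoint. So, for large $\Delta$, at least $\gamma a/4$ of them have at most $8/\gamma$ vertices.

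Given $\ell$, if $\Delta$ is large enough then we can form $g\geq\gamma a/(8\ell)$ disjoint groups, each consisting of $\ell$ isomorphic branches with the same parent. Choose corresponding black vertices in the branches of each group. Up to isomorphism, their loads are non-decreasing within each group. Add $0,1,\dots,\ell-1$ to these loads and then permute them within groups. This produces $(\ell!)^g$ load vectors, all with a fixed sum that is at most $2n$, and different trees produce different vectors. Summing over skeletons, there are at most $e^{O(d)}\lambda^{a-1}(\ell/e)^{-\gamma a/8}$ exceptional trees. This is $o(t(a,b))$ for large $\ell$.

Apply this with $\gamma=1/10$ to get $\Delta_1$, and with $\gamma=1/(10\Delta_1)$ to get $K\geq\Delta_1$. In almost all skeletons, at most $a/10$ black vertices are within distance $1$ of a vertex of degree more than $\Delta_1$. At most $a/10$ others are at distance $2$ from a vertex of degree more than $K$. This proves (iii). Finally, (iii) implies (ii), since at most $n/s\leq d/5$ black vertices have degree more than $s$.
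\end{proof}
\noindent
Call a coloured tree \textit{typical} if it satisfies (i) and (ii), and also (iii) in the sparse case.

\begin{lemma}\label{lem:ratios}
In the sparse case,
\begin{enumerate}
\item[(i)] $t(a+1,b-1)/t(a,b)\to\infty$;
\item[(ii)] $t(a,b-1)\geq t(a,b)/2$;
\item[(iii)] $t(a,b-x)\geq e^{-o(d)}t(a,b)$ whenever $0\leq x=o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:typical}, almost all trees have at least $0.8d$ black orbits of load at least $c'\lambda$, where $c'=c_{0.1}$. Choose such a tree and orbit, and a vertex $v$ in the orbit.

For (i), choose $2\leq i\leq c'\lambda$. Replace $i$ leaves at $v$ by a path of length two from $v$ to a new black vertex of load $i-2$. The new tree, with this vertex marked, determines the old tree, the orbit and $i$. So $(a+1)t(a+1,b-1)=\Omega(d\lambda\,t(a,b))$.

For (ii), delete one leaf at $v$ and mark $v$. This gives $a\,t(a,b-1)\geq(0.8-o(1))d\,t(a,b)$.

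For (iii), note that any coloured tree with $a$ black and $n-o(n)$ white vertices has a vertex of load at least $\lambda/2$. So we can delete $x$ leaves in $m=o(d)$ batches, each taken from a single vertex, where all batches but the last have size $\lfloor\lambda/2\rfloor$. There are at most $a\binom{a+m}m=e^{o(d)}$ ways to put them back.
\end{proof}
\noindent
The last lemma deals with parts of $G$ that are only loosely attached to the rest.

\begin{lemma}\label{lem:dfs}
Let $Q$ be a connected graph of minimum degree at least $5k$, where $k\geq1$. Let $Q'$ be obtained by identifying a vertex $v$ of $Q$ with a vertex of a tree. Then $\st(Q')\geq2^{k-2}$.
\end{lemma}

\begin{proof}
Run a depth-first search of $Q$ from $v$, and delete the last $k$ vertices found. Let $B$ be the rest of the search tree together with the attached tree. Each deleted vertex has at least $4k$ neighbours in $B$. These are its ancestors, so they lie on a path of $B$. There are at least $(4k)^k$ ways to reattach the deleted vertices as leaves. For a fixed $z\in V(B)$, at most two vertices of a path are at a given distance from $z$. So at most $2^kk!$ reattachments give the same multiset of distances from $z$.

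A vertex of a tree is central if and only if the depths of its two deepest branches differ by at most one. It follows that, for any tree obtained by attaching leaves to $B$, one of its central vertices is central in $B$. A tree has at most two central vertices, so each isomorphism class arises at most $4\cdot2^kk!$ times. The result follows as $k!\leq k^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $G\neq K_{d,n-d}$ and $\st(G)\leq t(d,n-d)$. If $G$ contains $K_{d,n-d}$, then we can use an extra edge to attach a leaf, and obtain a spanning tree with a vertex class of size $d\pm1$. So $G$ does not contain $K_{d,n-d}$.

By Theorem \ref{thm:stability}, there is a set $H_0$ of $(1+o(1))d$ vertices with $(1-o(1))d(n-d)$ edges leaving it. Put $\theta=c^2/(10K)$. Call a vertex a \textit{hub} if it has at least $(1-\theta)(n-d)$ neighbours outside $H_0$. Let $H$ be a largest set of at most $d+1$ hubs, chosen to meet $H_0$ as much as possible. Then $|H\triangle H_0|=o(d)$. Put $j=d-|H|$, so that $-1\leq j=o(d)$.

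Let $Z$ be the set of vertices outside $H$ with at least $(1-\theta)d$ neighbours in $H$, and let $X=V\setminus(H\cup Z)$. Then $|X|=o(n)$, and each vertex of $X$ has more than $\theta d$ neighbours outside $H$. Each vertex of $H$ has at most $2\theta n$ non-neighbours in $Z$, and each vertex of $Z$ has at most $2\theta d$ non-neighbours in $H$.

By an \textit{$s$-star} we mean a star in $G-H$ with a specified centre and $s$ leaves, all in $Z$. The first two claims show that such stars can replace the missing hubs. In the sparse case, $D$ is the connected dominating set of size $o(n)$ from Section \ref{sec:stability}.

\step{Claim 1: Take $m=o(d)$ disjoint $s$-stars. Let $W\subseteq Z$ have size $(1-o(1))|Z|$ and contain their leaves but not their centres. Then every typical tree with $|H|+m$ black and $|W|$ white vertices has a copy in $G$ whose white vertices are $W$ and whose black vertices are $H$ and the centres.}
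Each $K$-tame vertex is within distance $4$ of at most $2K^4$ others. So we can choose $m$ \textit{special} $K$-tame vertices of degree at most $s$, at pairwise distance more than $4$. Map them to the centres, and map their neighbours to leaves of the corresponding stars. Each other black vertex has at most one neighbour mapped so far. At least $c^2n/2$ white leaves are still unmapped; we leave these until last.

Call a white vertex \textit{early} if it is already mapped or has degree more than $K$. Consider the forest formed by the early vertices and their non-special neighbours. It contains only $o(d)$ $K$-tame vertices, so it has at most $|H|-cd/2$ black vertices. Embed it greedily, working outwards in each component. A new black vertex has at most two mapped neighbours, and $4\theta d<cd/2$. A new white vertex has at most one, and $2\theta n<c^2n/2$.

Map the remaining black vertices to the rest of $H$ arbitrarily. The remaining white non-leaves have degree at most $K$. They can be mapped greedily because $2K\theta n<c^2n/2$.

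We place the leaves using Hall's theorem. Consider a non-empty set of unmapped leaves, and let $P\subseteq H$ be the images of their parents. If $|P|>2\theta d$, then every unused vertex of $W$ has a neighbour in $P$. Otherwise, the set omits at least $(cd-m-2\theta d)c\lambda>2\theta n$ unmapped leaves, while at most $2\theta n$ unused vertices have no neighbour in $P$. This proves the claim.

\step{Claim 2: Suppose that $j\geq1$, and let $R\subseteq Z$ with $|R|\leq\theta|Z|/16$. Then there are $j+1$ disjoint $s$-stars with no leaf in $R$.}
No vertex outside $H$ is a hub, so each has at most $(1-\theta/2)|Z|$ neighbours in $Z$. From each vertex of $Z$, draw arcs to $j$ neighbours outside $H$. Call a vertex of $Z\setminus R$ \textit{eligible} if its in-degree is at most $8j/\theta$. At most $3\theta|Z|/16$ vertices of $Z$ are ineligible.

Take a maximal family of disjoint $s$-stars with eligible leaves, and suppose that it has at most $j$ members. At most $(1-\theta/2)j|Z|$ arcs end at their centres. As $js=o(n)$, only $o(jn)$ other arcs meet the stars. Hence at least $\theta j|Z|/4$ arcs start at eligible vertices and avoid the stars. Among them are $\Omega(n)$ arcs with distinct tails. By maximality, fewer than $s$ of these end at any one vertex. In the dense case this is already a contradiction.

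In the sparse case, a random bipartition retains a quarter of these arcs in such a way that no head is a tail. This gives a star forest with $\Omega(n)$ leaves, all in $Z$. Choose $h_0\in H$ of degree $n-o(n)$, and discard the leaves that lie in $D$ or are not adjacent to $h_0$. Let the \textit{port} of a remaining star be its centre if this is in $Z$, and one of its leaves otherwise. Call the other leaves \textit{free}. As $|X|=o(n)$, we can select stars with at most $n/4$ vertices in total and at least $c'n$ free leaves, for a constant $c'>0$.

Join the ports one at a time to $H\setminus\{h_0\}$. Call a hub \textit{full} once the stars joined to it have at least $c'\lambda/2$ free leaves, and avoid full hubs whenever possible. If this is ever impossible, then at least $d/2$ hubs are full. If not, then at least $c'n/(2s)$ hubs become full. In either case there are $\Omega(d)$ full hubs.

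Using new vertices of $Z\setminus D$, greedily construct a path through all of $H$, and give each $h\in H\setminus\{h_0\}$ a private set of $\lfloor\lambda/4\rfloor$ common neighbours of $h$ and $h_0$. Let $L$ consist of these private vertices and the free leaves. For $v\in L$, put $p(v)=h_0$, and let $q(v)$ be the hub or centre to which $v$ belongs. Extend the path and the attached stars, without their free leaves, to a spanning tree of $G-L$.

Apply Lemma \ref{lem:address} with $S$ the two ends of the path. An address records the nearest vertex of the path and the distance to it, and each centre is at distance $1$ or $2$ from its hub. Hence
\[
\st(G)\geq n^{-2}(\lambda/4)^{|H|-1}(c'\lambda/4)^{\Omega(d)}>(50\lambda)^d.
\]
This contradiction proves the claim.

\medskip
We can now finish the dense case. Here $|X|=o(d)$, so every vertex of $X$ has at least $\theta d/2$ neighbours in $Z$. There are $j+1$ disjoint $1$-stars: this is Claim 2 if $j\geq1$, and if $j=0$ it holds because otherwise $X=\emptyset$, $Z$ is independent and $G\supseteq K_{d,n-d}$. Greedily add further $1$-stars until every vertex of $X$ is a centre. By Claim 1, for some $a=(1+o(1))d$ with $a\geq d+1$, the graph $G$ contains every typical tree with $a$ black and $n-a$ white vertices. By Lemma \ref{lem:dense}(ii),
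\[
\st(G)\geq(1-o(1))t(a,n-a)>t(d,n-d),
\]
a contradiction.

In the sparse case, $X$ may be much larger than $H$. Put $\delta=\theta^2/2000$, and let $X_1$ be the set of vertices of $X$ with at least $\theta d/4$ neighbours in $Z$. Select each vertex of $Z$ with probability $\theta/100$. A vertex of $X_1$ has fewer than $2\delta d$ selected neighbours with probability $e^{-\Omega(d)}$; when this happens, add $\lceil2\delta d\rceil$ of its neighbours in $Z$. Add $D\cap Z$ as well. Taking expectations, we obtain $R\subseteq Z$ with $|R|\leq\theta|Z|/16$ that contains $D\cap Z$ and at least $2\delta d$ neighbours of each vertex of $X_1$.

If $j\geq1$, take the stars given by Claim 2; otherwise, take no stars. Let $S$ be their set of leaves, and let $Y$ consist of $H$ and their centres. Then $G-S$ is connected, and $a=|Y|$ is $d$ or $d+1$. By Lemma \ref{lem:ratios}(i), $t(a,n-a)\geq t(d,n-d)$.

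Let $k=\min\{|X_1\setminus Y|,\lfloor\delta d\rfloor\}$, and greedily match $k$ vertices of $X_1\setminus Y$ into $R\setminus Y$. Let $X_2$ be the set of unmatched vertices of $X\setminus Y$. Take a spanning tree of each component of $G[X_2]$ and, if possible, join it by one edge to a vertex outside $X_2\cup Y\cup S$. This is possible for a single-vertex component: its vertex must lie in $X_1$, since the vertices of $X\setminus X_1$ have at least $3\theta d/4$ neighbours in $X$.

Together with the matching, these trees and edges form a forest $F$ in $G-(Y\cup S)$. It contains $X\setminus Y$, has $o(n)$ vertices and has no isolated vertex. The $k$ matching edges lie in different components of $F$. Every component has a neighbour in $Y$, either because it meets $Z$ or because $G-S$ is connected.

By Claim 1, every typical tree $T$ with $a$ black and $n-a-|F|$ white vertices has a copy on $V\setminus V(F)$ with black vertices $Y$. Joining each component of $F$ to $Y$ by one edge gives a spanning tree of $G$. Define its \textit{profile} to be the vector counting the components joined to each black orbit of $T$. Each vertex of $Z$ has neighbours in at least $d/2$ black orbits. By Lemma \ref{lem:sumset}, the components containing the matching edges give at least
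\begin{equation}\label{eq:profiles}
\binom{k+\lceil d/2\rceil-1}k\geq\Big(\frac d{2k}\Big)^k
\end{equation}
profiles for each $T$, provided that $k\geq1$.

\step{Claim 3: $X_2$ is empty.}
Suppose not. If $k=\lfloor\delta d\rfloor$, then there are $2^{\Omega(d)}$ profiles for each $T$. If $k<\lfloor\delta d\rfloor$, then $X_2\cap X_1=\emptyset$, so $G[X_2]$ has minimum degree at least $\theta d/2$. By Lemma \ref{lem:dfs}, varying the spanning tree of one of its components then gives $2^{\Omega(d)}$ non-isomorphic choices of $F$ on the same vertex set.

Choose an integer $q\to\infty$ with $q=o(\lambda)$ and $|F|/q=o(d)$. We use only those $T$ obtained by adding $q$ leaves to every black vertex of a typical tree with $a$ black and $n-a-|F|-aq$ white vertices. This operation preserves properties (i) and (iii) of Lemma \ref{lem:typical}, so $T$ is typical. By Lemma \ref{lem:ratios}(iii), there are at least $e^{-o(d)}t(a,n-a)$ such trees.

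In each resulting spanning tree, the vertices of $Y$ have degree at least $q$, and only $O((|F|+d)/q)=o(d)$ other vertices do. Given the isomorphism class, there are therefore at most $e^{o(d)}$ possibilities for $Y$. Once $Y$ is known, $F$ is the union of the components with at least two vertices left by deleting $Y$. So $F$, $T$ and the profile are all determined. Hence
\[
\st(G)\geq2^{\Omega(d)}e^{-o(d)}t(a,n-a)>t(d,n-d),
\]
which proves the claim.

\medskip
Thus $F$ is a matching with $k\leq\delta d$ edges. If $k=0$ and $a=d+1$, then $\st(G)\geq(1-o(1))t(d+1,n-d-1)$, contradicting Lemma \ref{lem:ratios}(i). If $k=0$ and $a=d$, then $Y=H$ and $X=\emptyset$. As $G$ does not contain $K_{d,n-d}$, there is an edge inside $Z$, and we take this edge as $F$. So we may assume that $k\geq1$.

By Lemma \ref{lem:typical}(iv), almost all choices of $T$ have at most $\delta d$ black leaves. The resulting spanning tree has $a+k<n/2$ black vertices, so its colouring is determined by its isomorphism class. It has at most $2\delta d$ black leaves, and specifying the $k$ that lie in $F$ recovers $T$ and the profile. This can be done in at most $(2e\delta d/k)^k$ ways. By (\ref{eq:profiles}) and Lemma \ref{lem:ratios}(ii),
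\begin{align*}
\st(G)&\geq(1-o(1))\,t(a,n-a-2k)\Big(\frac d{2k}\Big)^k\Big(\frac{2e\delta d}k\Big)^{-k}\\
&\geq(1-o(1))(16e\delta)^{-k}\,t(a,n-a)>t(d,n-d).
\end{align*}
This final contradiction proves the theorem.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Theorem \ref{thm:main} identifies $K_{d,n-d}$ as the unique connected graph of minimum degree at least $d$ with fewest non-isomorphic spanning trees, whenever $d\geq d_0(\varepsilon)$ and $n\geq(2+\varepsilon)d$. The finitely many values $3\leq d<d_0(\varepsilon)$ are treated, for large $n$, in \cite{YZ26}.

We have not determined the minimum when $n=(2+o(1))d$, and the extremal graph does change there. A spanning tree of $K_{m,m}$ gives two different coloured trees, unless it consists of two copies of a rooted tree joined at their roots. Taking $\sigma=1$ in (\ref{eq:local}), we have $t(m,m)=\Theta(m^{-3}\rho(1)^{-2m})$ and $t(m-1,m+1)=(1+o(1))t(m,m)$. There are only $O(\rho(1)^{-m})$ rooted trees on $m$ vertices. Therefore
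\[
\st(K_{d+1,d+1})=\big(\tfrac12+o(1)\big)\st(K_{d,d+2}),
\]
and $K_{d,n-d}$ is not extremal when $n=2d+2$ and $d$ is large.

The proof of Lemma \ref{lem:dense} suggests that a constant factor of this kind can matter only when $n-2d=O(\sqrt d)$. This leads to the following conjecture.

\begin{conjecture}
There is a constant $C$ such that, for all $d\geq3$ and $n\geq2d+C\sqrt d$, the graph $K_{d,n-d}$ is the unique minimiser of $\st(G)$ among connected graphs with $n$ vertices and minimum degree at least $d$.
\end{conjecture}

\begin{thebibliography}{99}
\bibitem{B26} C. Beke, The number of non-isomorphic spanning trees in regular graphs, arXiv:2611.30899 (2026).
\bibitem{BMS26} V. Bitonti, L. Michel and A. Scott, Anticoncentration of random spanning trees in graphs with large minimum degree, arXiv:2603.17630 (2026).
\bibitem{GS19} H. Guggiari and A. Scott, Maximising $H$-colourings of graphs, {\em J Graph Theory} {\bf 92} (2019), 172--185.
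\bibitem{K63} H. Kesten, On the number of self-avoiding walks, {\em J Math Phys} {\bf 4} (1963), 960--969.
\bibitem{KS96} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in {\em Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~2, J\'anos Bolyai Mathematical Society (1996), 295--352.
\bibitem{LL10} G.F. Lawler and V. Limic, Random Walk: A Modern Introduction, Cambridge University Press (2010).
\bibitem{L26} H. Lee, Anticoncentration of random spanning trees in almost regular graphs, arXiv:2601.07740 (2026).
\bibitem{O48} R. Otter, The number of trees, {\em Ann of Math} {\bf 49} (1948), 583--599.
\bibitem{YZ26} Z. Yan and L.-M. Zhang, An extremal theorem for non-isomorphic spanning trees, arXiv:2609.30201 (2026).
\bibitem{Z78} B. Zelinka, The number of isomorphism classes of spanning trees of a graph, {\em Math Slovaca} {\bf 28} (1978), 385--388.
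\end{thebibliography}
\end{document}
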